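\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\fl}[1]{\langle #1\rangle}
\newcommand{\spl}[3]{[#1{=}#2{+}#3]}
\newcommand{\id}{\mathsf{id}}
\newcommand{\Bx}{\mathsf{B}}
\newcommand{\bx}{\mathsf{box}}
\newcommand{\alt}{\mathsf{alt}}
\newcommand{\leaf}{\mathsf{leaf}}
\newcommand{\nil}{\mathsf{nil}}
\newcommand{\pair}{\mathsf{pair}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\rw}{\Leftrightarrow}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Sl}{sl}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Guarded Hypergraphs: Local DPO Rewriting for Monoidal E-Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
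\maketitle

\begin{abstract}
Monoidal e-graphs, or \emph{e-hypergraphs}, represent the morphisms of symmetric monoidal categories enriched over semilattices.
The known completeness theorem for their double-pushout (DPO) rewriting excludes scalars and equations containing joins, needs infinitely many structural rules, and subjects each step to convexity and boundary conditions.
We remove all four restrictions.
We flatten an e-hypergraph into an ordinary hypergraph whose edges carry \emph{guards}, and show that unrestricted DPO rewriting is then sound and complete for every signature and every set of equations.
For a one-sorted signature $\Sigma$ with equations $\E$, a system of $11+3|\Sigma|+|\E|$ reversible rules suffices, and each equational step takes linearly many rewrites.
We also obtain finite complete systems for cyclic e-hypergraphs, whether or not the trace preserves joins.
\end{abstract}

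\section{Introduction}

A compiler that rewrites a program in place has to choose which rule to apply first, and a bad choice may rule out a better optimisation later.
\emph{Equality saturation}~\cite{tate} avoids the choice by keeping every version of the program, stored compactly in an \emph{e-graph}~\cite{egg}.
Tiurin, Barrett, Ghica and Hu~\cite{tbgh} carried this idea from terms to string diagrams.
They read a class of alternatives as a join $f+g$ in a semilattice-enriched symmetric monoidal category, and represent it by a box in an \emph{e-hypergraph}.

This paper strengthens their completeness theorem.
We show that every finitely presented theory of this kind is implemented by finitely many ordinary graph rewriting rules, which can be applied wherever they match.

\subsection{Monoidal E-Graphs}

Let $\mathbf S^+(\Sigma,\E)$ be the enriched category presented by a signature $\Sigma$ and equations $\E$.
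The main theorem of~\cite[Section~VI]{tbgh} identifies it with the acyclic e-hypergraphs modulo an extended form of DPO rewriting.
It has four restrictions.
\begin{enumerate}
\item The signature generates no non-trivial \emph{scalar}, that is, no term of type $0\to0$ other than the identity. This excludes Frobenius algebras, and every Cartesian theory with a constant, since the constant can be discarded.
\item The equations contain no joins. This excludes the equation $l=l+r$, which describes a non-destructive rewrite, and the law that a box may be copied.
\item The structural rules are schemata with infinitely many instances. One step may copy an arbitrarily large diagram, or compare two of them.
\item Each step must satisfy convexity and boundary conditions, in a category where pushouts need not exist.
\end{enumerate}
An appendix of~\cite{tbgh} sketches a treatment of scalars by auxiliary edges, and remarks that the proof tolerates further equations meeting the boundary conditions.
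The sketch has no completeness theorem, and it identifies $f+\id_0$ with $f$, which fails in the free enrichment.
Cyclic diagrams are left there as future work.

\subsection{Combinatorial Representation by Guards}

We keep e-hypergraphs but store them differently.
Each component of a box is named by a node, its \emph{guard}, and each edge points to the guard of the component containing it.
An empty component still has a guard, so scalars cause no difficulty.
Choosing one component in each box selects an ordinary diagram, called a \emph{slice}.
The join of the slices remains meaningful when a box has been only partly copied, so copying can be divided into small steps.

To dispense with convexity we give each sort an early and a late version, with a map from the first to the second and none back.
Equations are applied with early inputs and late outputs.
No path can then leave a match and return to it.

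\subsection{Soundness and Completeness}

Our main result, Theorem~\ref{thm:main}, says that two e-hypergraphs are equal in $\mathbf S^+(\Sigma,\E)$ exactly when their flattened forms are connected by ordinary DPO steps.
There is no hypothesis on $\Sigma$ or $\E$.
The rules are explicit, and are finite in number when the presentation is finite, which is impossible in the formalism of~\cite{tbgh} (Proposition~\ref{prop:infinite}).
Derivations need not pass through exponentially large normal forms, because each equational step is simulated with linear overhead.

The theorem also covers cyclic e-hypergraphs under a trace that preserves joins.
Theorem~\ref{thm:trace} gives a finite, though less direct, system when the trace is not assumed to preserve them.

\subsection{Related Work}

The semantics and the notion of e-hypergraph are due to~\cite{tbgh}.
They were extended to closed categories in~\cite{tgh}, a direction we do not pursue.
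For conventional e-graphs, Biondo, Castelnovo and Gadducci~\cite{eggs} prove an adhesivity theorem, and Patterson~\cite{patterson} gives a semantics by initial functors.
Neither treats joins in monoidal categories.

We build on the rewrite theory of Bonchi et al.~\cite{sdrt2}.
Convexity is known to be automatic for left-connected rules~\cite{sdrt3} and unnecessary in traced categories~\cite{gk}, whereas our construction applies to arbitrary equations without a trace.
Our rule (W) is the wire homeomorphism of Dixon and Kissinger~\cite{dk}.

Slices and Boolean weights come from additive proof nets~\cite{girard,hvg}, and related annotations appear in the Many-Worlds Calculus~\cite{mw}.
Copying by local steps goes back to Lamping~\cite{lamping}, and our passage from early to late sorts resembles the boundary of a functorial box~\cite{mellies}.
Theorem~\ref{thm:trace} bundles wires as in~\cite{wgz}, and internalises syntax in the spirit of~\cite{cv}.

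\section{Categorical Semantics of Joins}

A \emph{signature} $\Sigma$ consists of sorts and of generators $c:A\to B$, where $A$ and $B$ are words of sorts.
We write $|\Sigma|$ for the number of generators and $f;g$ for diagrammatic composition.
A \emph{PROP} is a strict symmetric monoidal category whose objects are the words of sorts.

\begin{definition}[$\mathbf{SLat}$-PROP]
An \emph{$\mathbf{SLat}$-PROP} is a PROP with an associative, commutative and idempotent operation $+$ on each hom-set, which composition and tensor preserve in each argument.
It is \emph{traced} if it has a trace~\cite{jsv} satisfying $\Tr(f+g)=\Tr f+\Tr g$.
\end{definition}

We treat two settings in parallel.
In the \emph{acyclic setting}, terms are built from generators, identities and symmetries by $;$, $\otimes$ and $+$.
In the \emph{traced setting} they may also use $\Tr$.
For any set $\E$ of equations between parallel terms, let $\mathbf S^+(\Sigma,\E)$ be the $\mathbf{SLat}$-PROP presented by $(\Sigma,\E)$, and $\mathbf T^+(\Sigma,\E)$ the traced one.

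If $\E$ contains no joins, a morphism of $\mathbf S^+(\Sigma,\E)$ is a finite non-empty set of morphisms of the PROP presented by $(\Sigma,\E)$.
This is the free enrichment used in~\cite{tbgh}.

\begin{example}
Take a free Cartesian PROP with copy map $\Delta$ and constants $a,b:0\to1$.
In its free enrichment $(a+b);\Delta$ has two elements, while $(a+b)\otimes(a+b)$ has four.
The free enrichment is therefore not Cartesian.
Making $\Delta$ natural requires equations with joins, over a signature with scalars.
\end{example}

\section{String Diagram Rewrite Theory}\label{sec:diagrams}

\subsection{Diagrams}

Hypergraphs over $\Sigma$ are finite, with sorted nodes and with edges labelled by generators.
They form an adhesive category~\cite{ls,sdrt2}.
We describe a hypergraph by listing its edges $c(\vec x;\vec y)$.

\begin{definition}[Diagram]
Consider a hypergraph with a list of inputs and a list of outputs.
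A \emph{producer} of a node is an occurrence of it as an input or as a target of an edge, and a \emph{consumer} is an occurrence as an output or as a source.
A \emph{diagram} is such a hypergraph in which every node has exactly one producer and one consumer, together with a finite multiset of sorts, its \emph{loops}.
It is \emph{acyclic} if it has no loops and no directed cycles.
\end{definition}

\begin{theorem}[{\cite[Section~3]{sdrt2}, \cite[Section~6.1]{kissinger}}]\label{thm:free}
Isomorphism classes of acyclic diagrams form the free PROP on $\Sigma$.
Isomorphism classes of all diagrams form the free traced PROP on $\Sigma$.
\end{theorem}

Thus a diagram has a value once its labels are interpreted, and substituting a diagram for an edge substitutes its value.

\subsection{E-Hypergraphs}

The following is an inductive form of the well-typed e-hypergraphs of~\cite{tbgh}, with empty components and cycles allowed.

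\begin{definition}[E-hypergraph]
An \emph{e-hypergraph} is a diagram whose edges are labelled by generators or boxes.
A \emph{box} $\Bx(G_1,\dots,G_k):A\to B$ is a multiset of $k\ge2$ e-hypergraphs of type $A\to B$, its \emph{components}, taken up to isomorphism.
An e-hypergraph is \emph{acyclic} if every diagram in it is.
Its \emph{size} $|G|$ is one more than the number of its top-level nodes, loops and edges, plus the sizes of the components of its top-level boxes.
\end{definition}

We identify a label with its one-edge diagram and put $F+G=\Bx(F,G)$.
The \emph{ports} of an edge are its sources and targets.
By Theorem~\ref{thm:free}, acyclic e-hypergraphs form a PROP $\mathbf{MEHypI}(\Sigma)$, and all e-hypergraphs form a traced PROP $\mathbf{TEHypI}(\Sigma)$.
In the acyclic setting we consider only acyclic ones.

Every term denotes an e-hypergraph.
Conversely, reading boxes as joins gives each $G$ a \emph{value} $\val G$ in $\mathbf S^+(\Sigma,\E)$ or $\mathbf T^+(\Sigma,\E)$.
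A \emph{context} $M$ is an e-hypergraph with exactly one edge, at any depth, labelled by a new symbol $h$, the \emph{hole}.
We write $M[L]$ for the substitution of $L$ for $h$.

\begin{definition}[Equational step]
An \emph{equational step} replaces $M[L]$ by $M[R]$, or conversely, where $L=R$ belongs to $\E$ or is one of
\begin{align}
G&=G+G,\tag{idem}\\
\Bx(G_1,G_2,\vec G)&=\Bx(G_1+G_2,\vec G),\tag{assoc}\\
K[F+G]&=K[F]+K[G].\tag{dist}
\end{align}
Here $\vec G$ is non-empty, and the hole of $K$ is at top level.
\end{definition}

\begin{lemma}\label{lem:steps}
Two e-hypergraphs have the same value if and only if they are connected by equational steps.
\end{lemma}

\subsection{DPOI-Rewriting}

Our rules are spans of inclusions $\mathcal L\leftarrow\mathcal K\to\mathcal R$ with $\mathcal K$ discrete.
The nodes of $\mathcal K$ are \emph{shared} and the others are \emph{private}.
We use ordinary DPO rewriting with interfaces (DPOI)~\cite{sdrt2}.
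Unfolding the two pushouts, $X$ rewrites to $Y$ when
\[
X=C\uplus\mathcal L\theta\qquad\text{and}\qquad Y=C\uplus\mathcal R\theta .
\]
Here $C$ contains the interface, and $\theta$ sends shared nodes to nodes of $C$, not necessarily injectively, and private nodes to distinct nodes outside $C$.
There is no further condition.

We write $X\rw Y$ for a step in either direction.
A derivation can be replayed inside any larger graph, along any map on its interface.

\section{Guarded Hypergraphs}\label{sec:guarded}

\begin{definition}[Guarded hypergraph]
A \emph{guarded hypergraph} over $\Sigma$ has \emph{wire} nodes of the sorts of $\Sigma$, and nodes of two new sorts, \emph{guards} $r,s,\dots$ and \emph{choices} $\beta$.
Its edges are of the following kinds:
\begin{itemize}
\item $c_r(\vec x;\vec y)$, a generator with an extra source $r$;
\item $w_r(x,y)$, a \emph{link} from $x$ to a node $y$ of the same sort;
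\item $\bx(r,\beta)$ and $\alt(\beta,s)$.
\end{itemize}
Its interface consists of a guard, the \emph{root}, and lists of input and output wire nodes.
\end{definition}

These are simply hypergraphs over a larger signature.
The \emph{split} $\spl rst$ abbreviates the edges $\bx(r,\beta)$, $\alt(\beta,s)$, $\alt(\beta,t)$, with $\beta$ used nowhere else.
It is symmetric in $s$ and $t$.

\begin{definition}[States and slices]
A \emph{state} is a map $\nu$ from guards and choices to $\{0,1\}$ that sends the root to $1$ and satisfies these constraints in $\mathbb Z$:
\begin{itemize}
\item $\nu(\beta)=\nu(r)$ for every edge $\bx(r,\beta)$;
\item $\nu(\beta)=\sum_{\alt(\beta,s)}\nu(s)$ for every choice $\beta$.
\end{itemize}
Its \emph{slice} consists of the inputs, the outputs, and the generators and links whose guard has value $1$, together with their wire nodes.
A guarded hypergraph $X$ is \emph{correct} if it has a state and every slice is a diagram, which in the acyclic setting must be acyclic.
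\end{definition}

A split thus imposes $\nu(r)=\nu(s)+\nu(t)$.
For correct $X$, reading links as identities turns the slices into a finite non-empty set $\Sl X$ of morphisms of the free PROP, or of the free traced PROP.
We let $\val X$ be their join in the presented category.

\begin{definition}[Flat form]
The \emph{flat form} $\fl G_r$ of an e-hypergraph $G$ has root $r$ and consists of:
\begin{itemize}
\item a link $w_r(z^-,z^+)$ for each top-level node $z$, and a link $w_r(z,z)$ on a new node for each top-level loop;
\item an edge $c_r(\vec x^+;\vec y^-)$ for each top-level generator $c(\vec x;\vec y)$;
\item for each top-level box $\Bx(G_1,\dots,G_k)$ from $\vec x$ to $\vec y$, edges $\bx(r,\beta)$ and $\alt(\beta,s_i)$ with $\beta,s_i$ new, and a copy of each $\fl{G_i}_{s_i}$ with inputs $\vec x^+$ and outputs $\vec y^-$.
\end{itemize}
Its inputs are the $z^-$ for inputs $z$ of $G$, and its outputs are the $z^+$ for outputs $z$.
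\end{definition}

We write $\fl G_r(\vec x;\vec y)$ to name the inputs and outputs, and omit names that do not matter.
The flat form has linear size and depends only on the isomorphism class of $G$.
It therefore absorbs the symmetric monoidal and trace equations and the commutativity of $+$.
We use the following property repeatedly.
\begin{quote}
$(*)$ The inputs and outputs of $\fl G_r$ are pairwise distinct. Each meets exactly one edge, a link guarded by $r$, which leaves an input or enters an output.
\end{quote}

\begin{example}
For a scalar generator $a$, the flat form of $\id_0+a$ is $\spl rst,\ a_t(;)$.
Its two slices are $\id_0$ and $a$.
\end{example}

\begin{lemma}\label{lem:flat}
The flat form $\fl G$ is correct, and $\val\fl G=\val G$.
\end{lemma}

\section{DPOI-Rewriting for Guarded Hypergraphs}

A finite system requires a change of representation.

\begin{proposition}\label{prop:infinite}
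No finite set of rules is complete for the extended DPO rewriting of~\cite{tbgh}, even over the empty signature.
\end{proposition}
\begin{proof}
There a box with $n$ inputs is one edge with $n$ sources.
If $n$ exceeds every arity in the rules, no step changes the number of such edges.
So $\id_n+\id_n$ is not connected to $\id_n$.
\end{proof}

\subsection{Structural Rules}

\begin{figure*}[t]
\[
\begin{array}{lrcl}
\text{(W)} & w_r(x,y) &\rw& w_r(x,z),\ w_r(z,y)\\[2pt]
\text{(X)} & \spl rst,\ w_s(x,y),\ w_t(x',y') &\rw& \spl rst,\ w_s(x,z),\ w_s(z,y),\ w_t(x',z),\ w_t(z,y')\\[2pt]
\text{(D$_c$)} & \spl rst,\ \fl c_r(\vec x;\vec y) &\rw& \spl rst,\ \fl c_s(\vec x;\vec y),\ \fl c_t(\vec x;\vec y)\\[2pt]
\text{(I)} & r\ \text{(no edges)} &\rw& \spl rst\\[2pt]
\text{(A)} & \alt(\beta,s),\ \alt(\beta,t) &\rw& \alt(\beta,u),\ \spl ust\\[2pt]
\text{(R)} & \spl rst,\ \spl ruv &\rw& \Gamma\\[2pt]
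\text{(T)} & \spl rst,\ \spl s{u_s}{v_s},\ \spl t{u_t}{v_t} &\rw& \Gamma
\end{array}
\]
\[
\Gamma\ =\ \spl rst,\ \spl ruv,\ \spl s{u_s}{v_s},\ \spl t{u_t}{v_t},\ \spl u{u_s}{u_t},\ \spl v{v_s}{v_t}
\]
\caption{The structural rules. Nodes named on both sides are shared. All others are private, including the choices of splits and the internal nodes of flat forms.}
\label{fig:rules}
\end{figure*}

\begin{definition}
The set $\mathcal S(\Sigma)$ consists of the rules in Figure~\ref{fig:rules}, with one (W) and one (X) for each sort, and one (D$_c$) for each $c$ that is a generator or the identity of a sort.
The \emph{rule of an equation} $L=R$ is
\[
\fl L_r(\vec x;\vec y)\rw\fl R_r(\vec x;\vec y),
\]
with $r,\vec x,\vec y$ shared.
\end{definition}

Rule (W) subdivides a link.
Rule (X) lets two alternatives use the same node, which is harmless because no slice contains both.
Rule (D$_c$) copies one generator into two alternatives.
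The graph $\Gamma$ is the common refinement of two splits: a $2\times2$ table with row sums $s,t$ and column sums $u,v$.
Together, (R) and (T) move one split underneath another.

\subsection{Removing the Convexity Condition}

In the acyclic setting the rule of an equation can be unsound.
For generators of type $1\to1$, the rule of $f\otimes g=f'\otimes g'$ matches a subdivision of $\fl{f;g}$ and replaces $f;g$ by $f';g'$.
This inference needs a trace.
We prevent such matches by typing.

\begin{definition}[Oriented presentation]
A presentation is \emph{oriented} if its sorts are divided into \emph{early} and \emph{late} ones, no generator has both a late input and an early output, and every equation has only early inputs and only late outputs.
\end{definition}

Every presentation $(\Sigma,\E)$ gives an oriented one $(\Sigma^\to,\E^\to)$.
The original sorts and generators are late.
Add an early copy $\bar\alpha$ of each sort, an early copy $\bar c$ of each generator, and generators $\tau:\bar\alpha\to\alpha$.
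We also write $\tau$ for tensor products of these, including the empty one.
The equations $\E^\to$ are
\begin{align*}
\tau;c&=\bar c;\tau &&\text{for each generator } c \text{ of }\Sigma,\\
\tau;L&=\tau;R &&\text{for each } L=R\text{ in }\E.
\end{align*}
Erasing bars and sending $\tau$ to the identity defines a join-preserving functor $\pi:\mathbf S^+(\Sigma^\to,\E^\to)\to\mathbf S^+(\Sigma,\E)$.

\section{Soundness and Completeness}\label{sec:main}

The main theorem rests on three statements, which are proved in the Appendix.
All implied constants are absolute.

\begin{proposition}[Soundness]\label{prop:sound}
Let $X$ be correct, and let $X\rw Y$ by a rule of $\mathcal S(\Sigma)$ or the rule of an equation in $\E$.
In the acyclic setting, assume that $(\Sigma,\E)$ is oriented.
Then $Y$ is correct and $\val X=\val Y$.
\end{proposition}

\begin{lemma}[Simulation]\label{lem:sim}
For every equational step from $M[L]$ to $M[R]$ there is a derivation $\fl{M[L]}\rw^*\fl{M[R]}$ of length $O(|L|+|R|)$.
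It uses only $\mathcal S(\Sigma)$ and, if $L=R$ belongs to $\E$, one application of its rule.
\end{lemma}

\begin{lemma}[Sweeping]\label{lem:sweep}
For every acyclic context $M$ over $\Sigma$ there is an acyclic context $M'$ over $\Sigma^\to$ such that, for all $L$,
\[
\fl{\tau;M[L]}\rw^*\fl{M'[\tau;L]}
\]
in $O(|M|)$ steps, using only $\mathcal S(\Sigma^\to)$ and the rules of the equations $\tau;c=\bar c;\tau$.
\end{lemma}

\begin{theorem}[Full completeness]\label{thm:main}
Let $\Sigma$ be any signature and $\E$ any set of equations, possibly containing joins.
\begin{enumerate}
\item In the acyclic setting, put $G\sim H$ if $\fl{\tau;G}\rw^*\fl{\tau;H}$ by $\mathcal S(\Sigma^\to)$ and the rules of $\E^\to$.
Then $G\sim H$ if and only if $\val G=\val H$, and so
\[
\mathbf S^+(\Sigma,\E)\cong\mathbf{MEHypI}(\Sigma)/{\sim}.
\]
\item In the traced setting, put $G\sim H$ if $\fl G\rw^*\fl H$ by $\mathcal S(\Sigma)$ and the rules of $\E$.
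Then $G\sim H$ if and only if $\val G=\val H$, and so
\[
\mathbf T^+(\Sigma,\E)\cong\mathbf{TEHypI}(\Sigma)/{\sim}.
\]
\end{enumerate}
In both cases every graph in a derivation is correct, and an equational step from $M[L]$ to $M[R]$ takes $O(|M|+|L|+|R|)$ rewrites.
With one sort, the first system has $11+3|\Sigma|+|\E|$ rules and the second has $7+|\Sigma|+|\E|$.
\end{theorem}
\begin{proof}
For (2), Lemma~\ref{lem:flat} and Proposition~\ref{prop:sound} give one implication, and Lemmas~\ref{lem:steps} and~\ref{lem:sim} give the other.

For (1), if $G\sim H$ then Lemma~\ref{lem:flat} and Proposition~\ref{prop:sound}, applied to $(\Sigma^\to,\E^\to)$, give $\val(\tau;G)=\val(\tau;H)$.
Applying $\pi$ gives $\val G=\val H$.
Conversely, by Lemma~\ref{lem:steps} it suffices to simulate one equational step.
For (idem), (assoc) and (dist), use Lemma~\ref{lem:sim} in the context $\tau;M$.
For $L=R$ in $\E$, Lemmas~\ref{lem:sweep} and~\ref{lem:sim} give
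\begin{align*}
\fl{\tau;M[L]}&\rw^*\fl{M'[\tau;L]}\\
&\rw^*\fl{M'[\tau;R]}\rw^*\fl{\tau;M[R]},
\end{align*}
with the stated length.

In each setting $\val$ is surjective and preserves all the operations, which gives the isomorphisms.
Finally, $\mathcal S(\Sigma)$ has four guard rules, three rules per sort and one per generator.
With one sort, $\Sigma^\to$ has two sorts and $2|\Sigma|+1$ generators, and $\E^\to$ has $|\Sigma|+|\E|$ equations.
\end{proof}

The theorem covers Cartesian theories with constants and theories with Frobenius structure.
Because joins may occur in equations, it also describes equality saturation for directed rules.

\begin{corollary}[Non-destructive rewriting]\label{cor:sat}
In the acyclic setting, let $f$ be a join-free term and $\mathcal D$ a set of join-free rules $L\to R$.
Starting from $\fl{\tau;f}$, use the rules of Theorem~\ref{thm:main}(1) for $(\Sigma,\varnothing)$ freely, and the rule of each $\tau;L=\tau;(L+R)$ from left to right only.
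Read slices with bars and $\tau$ erased.
Then no step loses a slice.
Moreover, $g$ is a slice of some reachable graph if and only if $f$ rewrites to $g$ by $\mathcal D$ modulo the symmetric monoidal equations.
\end{corollary}

When the trace preserves joins, a box on a cycle chooses its component once.
To let it choose afresh on each pass, one must drop that axiom.
Let $\mathbf T^\circ(\Sigma,\E)$ be presented like $\mathbf T^+(\Sigma,\E)$, but without $\Tr(f+g)=\Tr f+\Tr g$.
Slices no longer determine values, but a finite system still exists.

\begin{theorem}[Arbitrary traces]\label{thm:trace}
Let $(\Sigma,\E)$ be finite and one-sorted.
There are a linear-size translation $G\mapsto G^\flat$ into e-hypergraphs over a larger signature, and a finite set of ordinary DPO rules, such that $\fl{G^\flat}\rw^*\fl{H^\flat}$ if and only if $G$ and $H$ have the same value in $\mathbf T^\circ(\Sigma,\E)$.
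\end{theorem}

\section{Conclusion}

Equality in a finitely presented semilattice-enriched PROP, with or without a trace, is generated by finitely many unrestricted DPO rules on ordinary hypergraphs.
Guards account for scalars and make copying local, and early and late sorts replace the convexity test.
The price is that the intermediate graphs of Theorem~\ref{thm:main}, although they all have values, need not be nested e-hypergraphs.

Some questions remain.
We claim no linear bound on derivations in Theorem~\ref{thm:trace}, whose rules work by quoting diagrams, and a direct calculus would be preferable.
Frobenius equations are handled here by rules rather than absorbed into the representation.
We also do not give a finite system for the closed categories of~\cite{tgh}.

\appendix

\subsection{Proofs for Sections~\ref{sec:diagrams} and~\ref{sec:guarded}}

\begin{proof}[Proof of Lemma~\ref{lem:steps}]
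If the hole of $K$ is at top level, a term for the top-level diagram of $K$ contains $h$ exactly once.
Composition, tensor and trace preserve joins in each argument, so $K[-]$ does too.
Hence (dist) is valid, and all steps preserve values.

Conversely, being connected by steps is a congruence, because contexts are closed under all the operations.
In the quotient, $+$ is commutative by definition, idempotent by (idem), associative by (assoc), and preserved by the other operations by (dist).
The quotient also satisfies $\E$, so it receives a functor from the presented category.
By induction on depth, using (assoc) for boxes with more than two components, this functor sends $\val G$ to the class of $G$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:flat}]
The $\bx$ and $\alt$ edges of $\fl G_r$ form a tree with root $r$.
If $r$ is given the value $0$, the constraints force all values to be $0$.
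A state therefore consists of one component of each top-level box and a state of that component, the other components being $0$ throughout.

Its slice arises from the top-level diagram of $G$ by inserting a link on each wire and substituting a slice of the chosen component for each box.
By induction this is a diagram, acyclic if $G$ is.
Joining over all choices and distributing gives $\val G$.
\end{proof}

\subsection{Proofs for Section~\ref{sec:main}: Soundness}

\begin{proof}[Proof of Proposition~\ref{prop:sound}]
Let $C$ be the part of the graph that the step preserves.
We suppress $\theta$.

\emph{Rules (W), (X) and (D$_c$).}
Both graphs have the same states.
For (W), corresponding slices are equal or differ by subdividing a link.
The same holds for (X), since $\nu(s)+\nu(t)\le1$.
Subdivision affects neither being a diagram, nor acyclicity, nor the morphism denoted.
For (D$_c$), each slice contains $\nu(r)=\nu(s)+\nu(t)$ copies of $\fl c(\vec x;\vec y)$, so corresponding slices are isomorphic.

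\emph{Rules (I), (A), (R) and (T).}
No private guard carries a generator or a link.
So it suffices that the states of the two graphs have the same restrictions to $C$.
In each rule the constraints on the right imply those on the left.
Conversely, a state for the left extends to one for the right as follows.
\begin{itemize}
\item For (I), put $\nu(s)=\nu(r)$ and $\nu(t)=0$.
\item For (A), put $\nu(u)=\nu(s)+\nu(t)$, which is at most $\nu(\beta)$.
\item For (R), put $\nu(u_s)=\nu(u)\nu(s)$, and likewise for $u_t,v_s,v_t$.
Then $\nu(u_s)+\nu(v_s)=\nu(r)\nu(s)=\nu(s)$, and the other three sums are symmetric.
\item For (T), put $\nu(u)=\nu(u_s)+\nu(u_t)$ and $\nu(v)=\nu(v_s)+\nu(v_t)$. These add up to $\nu(r)$.
\end{itemize}
Private choices take the values forced on them.
Thus all structural rules preserve correctness and $\Sl$, in both directions.

\emph{Rules of equations.}
Let $X=C\uplus\fl L_r(\vec x;\vec y)$ and $Y=C\uplus\fl R_r(\vec x;\vec y)$.
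Among the guards and choices of $\fl L$, only $r$ lies in $C$.
A state of $X$ is therefore a state $\nu$ of $C$, together with a state of $\fl L$ if $\nu(r)=1$, and with the zero assignment otherwise.
The same holds for $Y$, which consequently has a state.

Write $C_\nu$ for the slice of $C$.
If $\nu(r)=0$, the slices of $X$ and $Y$ are both $C_\nu$.
Let $Z$ be the set of morphisms that arise in this way.
If $\nu(r)=1$, put
\[
K_\nu=C_\nu\uplus h(\vec x;\vec y).
\]
Let $P$ be a slice of $\fl L$.
By $(*)$, each node of $C$ has as many producers and consumers in $K_\nu$ as in the slice $C_\nu\uplus P$ of $X$.
Hence $K_\nu$ is a diagram, and that slice is $K_\nu[P]$.
The corresponding slices of $Y$ are the diagrams $K_\nu[P']$, for $P'$ a slice of $\fl R$.

In the acyclic setting $C_\nu$ has no cycle, as it lies in a slice of $X$.
A cycle through $h$ would give a path in $C_\nu$, possibly empty, from some $y_j$ to some $x_i$.
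But $y_j$ is late, $x_i$ is early, and no edge leads from a late node to an early one.
So $K_\nu$ is acyclic, and therefore so is each $K_\nu[P']$.

We have shown that $Y$ is correct and that
\begin{equation}\label{eq:slices}
\begin{aligned}
\Sl X&=Z\cup\{K_\nu[p]\mid\nu(r)=1,\ p\in\Sl\fl L\},\\
\Sl Y&=Z\cup\{K_\nu[p]\mid\nu(r)=1,\ p\in\Sl\fl R\}.
\end{aligned}
\end{equation}
Each $K_\nu[-]$ preserves joins.
By Lemma~\ref{lem:flat}, $\val X$ is the join of $Z$ and the $K_\nu[\val L]$, and $\val Y$ is the join of $Z$ and the $K_\nu[\val R]$.
These agree because $\val L=\val R$.
\end{proof}

\subsection{Proofs for Section~\ref{sec:main}: Completeness}

A \emph{subdivision} of a flat form is obtained by subdividing its links, at one (W)-step per new node.

\begin{proof}[Proof of Lemma~\ref{lem:sim}]
In each part, $a$ is the number of ports of the hole or box under discussion.

\emph{1) Contexts.}
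Replace the edge $h_r(\vec x;\vec y)$ of $\fl M$ by $\fl L_r(\vec x;\vec y)$.
By $(*)$, each former port now has one incoming and one outgoing link, both guarded by $r$.
The result is a subdivision of $\fl{M[L]}$ with at most $a$ extra nodes.
So a derivation $\fl L\rw^*\fl R$ gives $\fl{M[L]}\rw^*\fl{M[R]}$ with at most $2a$ further steps.
This settles the equations of $\E$, and reduces the other cases to $M=h$.

\emph{2) Opening a box.}
We claim that $2a$ steps give
\[
\fl{F+G}_r\rw^*\spl rst,\ \fl F_s,\ \fl G_t,
\]
where all three flat forms have the same inputs and outputs, and $s,t$ occur nowhere else.
At an input $x$ the left side has links $w_r(x,z)$, $w_s(z,y)$ and $w_t(z,y')$, and no other edge meets $z$.
Rule (D$_{\id}$) replaces the first by $w_s(x,z)$ and $w_t(x,z)$.
Rule (X) then deletes $z$, leaving $w_s(x,y)$ and $w_t(x,y')$.
Outputs are symmetric.
We call the reverse derivation \emph{closing} the box.

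\emph{3) Associativity.}
Apply (A) to the guards $s,t$ of $G_1,G_2$.
This produces $\spl ust,\fl{G_1}_s,\fl{G_2}_t$, which closes to $\fl{G_1+G_2}_u$.
So (assoc) costs $O(a+1)$ steps.

Each of the $k$ components of a box has at least $a/2$ top-level nodes.
The sum of $k(a+1)$ over all boxes of $G$ is therefore $O(|G|)$.
Hence $O(|G|)$ steps make all boxes binary, and the result has size $O(|G|)$.

\emph{4) Cutting and reassembling.}
Subdivide once each link of $\fl G_r$ guarded by $r$.
Call the new nodes, and the nodes of top-level loops, \emph{junctions}.
The junctions cut the graph into \emph{pieces} $\fl e_r$.
Each top-level edge $e$ forms a piece with the half-links at its ports, and each remaining half-link is a piece with $e=\id$.

Suppose that a split $\spl rst$ is present, and that each piece $\fl e_r$ has been replaced by two flat forms $\fl{e'}_s$ and $\fl{e''}_t$ on the same inputs and outputs.
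By $(*)$, a junction $z$ then has one incoming and one outgoing link guarded by $s$, the same for $t$, and no other edge.
Subdivide the two outgoing links by new nodes $z_s,z_t$, and delete $z$ by (X).
This replaces $z$ by $z_s$ in the $s$-links and by $z_t$ in the $t$-links.
It works also when an incoming link coincides with the outgoing one.

After all junctions are treated, we have subdivisions of $\fl{G'}_s$ and $\fl{G''}_t$ that share only their inputs and outputs.
Here $G'$ and $G''$ result from $G$ by substituting each $e'$, respectively each $e''$.
Remove the extra nodes by (W).
Apart from replacing the pieces, the cost is $O(1)$ per top-level node or loop of $G$.

\emph{5) Copying.}
We claim that $O(|G|)$ steps give
\[
\spl rst,\ \fl G_r\ \rw^*\ \spl rst,\ \fl G_s,\ \fl G_t,
\]
again on common inputs and outputs.
By part~3 we may assume that all boxes are binary, and regroup both copies afterwards.
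We use induction on depth.
By part~4 it suffices to copy each piece.
For a generator or an identity this is (D$_c$).

For a piece $\fl{F+F'}_r$, open the box to obtain
\[
\spl rst,\ \spl ruv,\ \fl F_u,\ \fl{F'}_v .
\]
Apply (R) to create $\Gamma$.
By induction, copy $F$ along $\spl u{u_s}{u_t}$ and $F'$ along $\spl v{v_s}{v_t}$.
Now $u$ and $v$ occur only in $\Gamma$, so (T) deletes them.
What remains is $\spl rst$ together with
\begin{gather*}
\spl s{u_s}{v_s},\ \fl F_{u_s},\ \fl{F'}_{v_s},\\
\spl t{u_t}{v_t},\ \fl F_{u_t},\ \fl{F'}_{v_t}.
\end{gather*}
These close to $\fl{F+F'}_s$ and $\fl{F+F'}_t$.
Each component is visited once, and the other work is $O(a+1)$ per box, so the total is linear.

\emph{6) Idempotence.}
Create a split by (I), copy $G$ along it, and close the box.
The result is $\fl{G+G}$.

\emph{7) Distributivity.}
Cut $\fl{K[F+G]}_r$ into pieces.
Open the piece $\fl{F+G}_r$, obtaining $\spl rst,\fl F_s,\fl G_t$.
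Copy every other piece along this split.
Reassembling gives $\spl rst,\fl{K[F]}_s,\fl{K[G]}_t$, which closes to $\fl{K[F]+K[G]}_r$.
The cost is $O(|K|)$, independently of $F$ and $G$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sweep}]
By parts~3 and~7 above, $O(k(a+1))$ steps move $\tau$ between the inputs of a box and the inputs of all its $k$ components.
The same holds at the outputs.
Call this \emph{distributing} $\tau$.

We first show, by induction on depth, that $\fl{\tau;G}\rw^*\fl{\bar G;\tau}$ in $O(|G|)$ steps, where $\bar G$ is the early copy of $G$.
Let $V$ be a set of top-level edges containing all predecessors of its members.
Form $G^V$ by making the inputs and the edges of $V$ early, and inserting $\tau$ on every wire that runs from an input or an edge of $V$ to an output or an edge outside $V$.
Then $G^\varnothing=\tau;G$, and $G^V=\bar G;\tau$ when $V$ contains every edge.

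If $e\notin V$ has all its predecessors in $V$, there is an acyclic context $N$ with
\[
G^V=N[\tau;e]\qquad\text{and}\qquad G^{V\cup\{e\}}=N[\bar e;\tau].
\]
For a generator $e$, pass between these by the rule of $\tau;e=\bar e;\tau$.
For a box, distribute $\tau$ inwards, apply the induction hypothesis to each component, and distribute $\tau$ outwards.
Taking the edges in topological order proves the claim, and the cost is linear by part~3.

Now let $e$ be the top-level edge of $M$ that is, or contains, the hole.
Perform the steps above for the edges from which there is a path to $e$.
None of these contains the hole, so we reach $N[\tau;e[L]]$ with $N$ independent of $L$.
If $e$ is the hole we are done.
Otherwise distribute $\tau$ into the box $e$, and continue in the component containing the hole.
Each part of $M$ is visited at most once.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sat}]
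Structural rules preserve $\Sl$.
By~\eqref{eq:slices}, so do the rules of $\tau;c=\bar c;\tau$ once bars and $\tau$ are erased.
Again by~\eqref{eq:slices}, a step for $L\to R$ keeps every slice, and adds only slices $K_\nu[R]$ for which $K_\nu[L]$ was present.
So every slice is a reduct of $f$.

Conversely, let $K[L]\to K[R]$ be a rewrite of join-free diagrams.
By Lemmas~\ref{lem:sim} and~\ref{lem:sweep}, the permitted steps replace $K[L]$, in any context, by $K[L+R]$ and then by $K[L]+K[R]$.
Continue inside the new component $K[R]$.
\end{proof}

\subsection{Proofs for Section~\ref{sec:main}: Arbitrary Traces}

We first show that (W) and the rules of equations never leave the class of subdivided flat forms.

\begin{lemma}\label{lem:nested}
A subdivision $X$ of a flat form determines its e-hypergraph up to the order of the ports of each box.
A (W)-step gives a subdivision of the same flat form.
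If the rule of $L=R$ rewrites $X$ to $Y$, then $X$ and $Y$ are subdivisions of $\fl{M[L]}$ and $\fl{M[R]}$ for some context $M$.
\end{lemma}
\begin{proof}
In a subdivision, the $\bx$ and $\alt$ edges form a tree on all guards and choices, directed away from the root, in which each choice has at least two children.
Also, each wire node has exactly the incidences in one of the following items, or in its mirror image:
\begin{itemize}
\item one occurrence as an input, and one outgoing link guarded by the root;
\item one incoming and one outgoing link with the same guard;
\item one occurrence as a source of a generator, and one incoming link with the same guard;
\item for some choice $\beta$, one incoming link guarded by its parent, and one outgoing link guarded by each child.
\end{itemize}
Conversely, these conditions let us read off an e-hypergraph.
At a guard $r$, the edges are the generators guarded by $r$ and the choices below $r$.
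The wires and loops are the maximal chains of links guarded by $r$.
Only the order of the box ports has to be chosen.
A (W)-step adds or removes a node of the second kind, so it does not change the result.

Let $X=C\uplus\fl L\theta$.
The private guards and choices of $\fl L$ form whole subtrees, and links with private guards meet only private nodes.
By $(*)$, $\fl L$ and $\fl h$ have the same incidences at shared wire nodes.
So $C\uplus\fl h\theta$ also satisfies the conditions, and is a subdivision of some $\fl M$.
Substituting $L$ and $R$ for $h$ proves the last claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trace}]
Bracket all boxes so that they are binary.
We build an infinite family of equations, prove it complete and sound, and then implement it by finitely many rules.
Write $\approx$ for the congruence that the family generates.

\emph{1) Bundles.}
Add a sort $U$ and generators
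\[
\leaf:1\to U,\qquad\nil:0\to U,\qquad\pair:UU\to U.
\]
For each of these $g$, add a generator $g^\dagger$ of the opposite type and the equation $g;g^\dagger=\id$.
A \emph{shape} is $\leaf$, $\nil$, or $(S,T)=(S\otimes T);\pair$ for shapes $S,T$.
A shape $S:n\to U$ has a mirror image $S^\dagger$, and $S;S^\dagger\approx\id_n$.
Fix shapes $T_n$ with $n$ leaves and size $O(n+1)$, taking $T_0=\nil$ and $T_1=\leaf$.

Define $G^\flat$ and $G_{S,T}=S^\dagger;G^\flat;T$ by recursion, replacing each box $F+F':n\to m$ of $G$ by
\[
T_n;(F_{T_n,T_m}+F'_{T_n,T_m});T_m^\dagger .
\]
Add the equation $L^\flat=R^\flat$ for each $L=R$ in $\E$.

\emph{2) Codes.}
\emph{Codes} are the closed terms over finitely many constructors $\varphi$, each of which has a \emph{body} $B_\varphi:U\to U$.
The bodies of the constants are:
\begin{itemize}
\item $T_n^\dagger;c;T_m$, for $c:n\to m$ in $\Sigma\cup\{\id_0,\id_1\}$;
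\item the diagrams of $\pair$, $\nil$ and their mirror images that perform $(x,y)\mapsto(y,x)$, and either direction of $((x,y),z)\leftrightarrow(x,(y,z))$, $(\nil,x)\leftrightarrow x$ and $(x,\nil)\leftrightarrow x$.
\end{itemize}
Four further constructors have the bodies
\begin{gather*}
h_1;h_2,\qquad h_1+h_2,\\
h_1\boxtimes h_2=\pair^\dagger;(h_1\otimes h_2);\pair,\\
\Tr^1\big((\id\otimes\leaf);\pair;h_1;\pair^\dagger;(\id\otimes\leaf^\dagger)\big).
\end{gather*}
Add a generator $e_k:U\to U$ for every code $k$, with defining equations $e_{\varphi(k_1,\dots,k_j)}=B_\varphi[e_{k_1},\dots,e_{k_j}]$.
Finally, for $p,q,q'$ ranging over the $e_k$, add the five laws
\begin{gather*}
p+p=p,\qquad(p+q)+q'=p+(q+q'),\\
p;(q+q')=p;q+p;q',\qquad(q+q');p=q;p+q';p,\\
p\boxtimes(q+q')=p\boxtimes q+p\boxtimes q'.
\end{gather*}

\emph{3) Completeness.}
Call an e-hypergraph \emph{coded} if it is $\approx$ to some $e_k$.
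Each $S^\dagger;S$ is coded, by induction on $S$ using $\boxtimes$.
Two shapes with equally many leaves are related by associativity and unit moves on subtrees.
Such a move is realised by a constant at the root, and by $\boxtimes$ below it.
Composing moves shows that every $S^\dagger;T$ is coded.
Hence, if $G_{S,T}$ is coded for one pair of shapes, it is coded for all.

The definitions and the equations $g;g^\dagger=\id$ give
\begin{align*}
G^\flat&\approx S;G_{S,T};T^\dagger,\\
(F;G)_{S,T}&\approx F_{S,V};G_{V,T},\\
(F\otimes G)_{(S,S'),(T,T')}&=F_{S,T}\boxtimes G_{S',T'},\\
(F+G)_{S,T}&=S^\dagger;T_n;(F_{T_n,T_m}+G_{T_n,T_m});T_m^\dagger;T.
\end{align*}
Also, $(\Tr^1G)_{S,T}$ is $\approx$ to the last body applied to $G_{(S,\leaf),(T,\leaf)}$.
Generators, identities and the symmetry are coded by means of the constants.
By induction on a term for $G$, every $G_{S,T}$ is therefore coded.

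We may now distribute the coded factors $S^\dagger;T_n$ and $T_m^\dagger;T$ in the fourth formula, obtaining $(F+G)_{S,T}\approx F_{S,T}+G_{S,T}$.
With these formulas, each semilattice or distributivity axiom reduces to one of the five laws.
Distributivity in the other tensor argument follows by symmetry.
So $G^\flat\approx H^\flat$ defines a congruence satisfying $\E$ and all the axioms of $\mathbf T^\circ$.
It therefore holds whenever $G$ and $H$ have equal values.

\emph{4) Soundness.}
A \emph{typing} assigns a shape to every node and loop of sort $U$, at every depth, subject to three conditions:
\begin{itemize}
\item the six bundling generators build and take apart shapes as their names indicate;
\item each component has the type of its box;
\item the two shapes at each $e_k$ extend to a typing of its body.
\end{itemize}
By induction on $k$, either of the two shapes at $e_k$ determines the whole typing of its body.
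This uses the fact that the only feedback wire in a body has the original sort.

A typed e-hypergraph has a value in $\mathbf T^\circ(\Sigma,\E)$: read a shape with $n$ leaves as $n$ wires, the bundling generators as identities, and $e_k$ as its body.
Reordering box ports changes neither typability nor this value.
Each $G^\flat$ has a unique typing, and its value is that of $G$.

For each equation of the family, a typing of either side gives a typing of the other with the same boundary and value.
The only delicate cases are the laws that merge two occurrences of $p$.
Those occurrences have the same input shape or the same output shape, so they are typed identically, and the law is an axiom of $\mathbf T^\circ$.
Thus steps in context carry typings along and preserve values.
By Lemma~\ref{lem:nested}, if $\fl{G^\flat}\rw^*\fl{H^\flat}$ by (W) and the rules of the family, then $G$ and $H$ have equal values.
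The converse follows from part~3 and from part~1 of the proof of Lemma~\ref{lem:sim}.

\emph{5) Finitely many rules.}
Add a sort of code nodes and an edge label for each constructor.
Replace the labels $e_k$ by one label with an extra source, a code node.
For each $\varphi$, add a rule creating an edge $\varphi(\vec\kappa;\kappa)$, with $\vec\kappa$ shared and $\kappa$ private.
The defining equations for $\varphi$ become one rule, which has this edge on both sides.
Each of the five laws also becomes one rule.
In these last two kinds of rule all code nodes are shared.
The resulting system is finite.

In any derivation from $\fl{G^\flat}$, each code node is the target of exactly one constructor edge, and these edges form no cycle.
So each code node denotes a code.
Every step either creates or deletes an unused code node, or is a (W)-step, or is a step for an equation of the family.
Conversely, given a derivation using the family, first create one node for each subterm of each code that it mentions.
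Then run the derivation, and delete these nodes in reverse order.
Hence the finite system connects $\fl{G^\flat}$ and $\fl{H^\flat}$ exactly when the infinite one does.
\end{proof}

\end{document}
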